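\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\eps}{\epsilon}
\newcommand{\Hu}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Pn}{\mathcal{P}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\bp}{\bar\varphi}
\newcommand{\reg}{\mathrm{r}}

\begin{document}

\title{Nonlinear transfer of metric fluctuations through a curvature bounce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed universe driven by a scalar field amplifies linear perturbations when it bounces close to saturation of the null energy condition. We solve the corresponding problem for the full Einstein equations, without symmetry, in the limit where the margin $\Ups$ of that condition is small. Perturbations of size $\Ups$ emerge with size $\Ups^{1/2}$. The outgoing perturbation is a universal local function, given by complete elliptic integrals, of the incoming density contrast. There is a sharp threshold in this contrast, beyond which the perturbation grows to a size independent of $\Ups$. At linear order we obtain the exact leading transfer matrix, which corrects the published one in both amplitude and structure.
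\end{abstract}

\maketitle

\section{Introduction}

A bounce replaces the initial singularity by a passage from contraction to expansion~\cite{review}. Any prediction of such a scenario depends on how fluctuations cross this passage. The simplest setting in which the question can be decided is general relativity with closed spatial sections and one scalar field~\cite{GT,MP}.

In this setting Martin and Peter~\cite{MP} found that a short transition can alter the spectrum on large scales. Let $\Ups\ll1$ measure $\rho+p$ at the bounce, let $\xi<0$ be the quartic parameter of the scale factor, and let $k$ be the wave number. They replaced the effective potential of the perturbations by a Dirac distribution and obtained the transfer matrix
\begin{equation}
T_u^{\rm MP}\simeq-\frac{i}{k}\sqrt{\frac{-5\pi^2\xi}{32\Ups}}
\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\label{TMP}
\end{equation}

The formal properties of this matrix were examined in Ref.~\cite{MP2}. Deruelle~\cite{Der} extended the effect to other scale factors, checked its $k$ dependence numerically, and observed that the scalar potential has the shape of a cone with a rounded tip. Linear perturbations have since been followed through complete models~\cite{DS,FLP,Easson}. Beyond linear order, Gao, Lilley and Peter~\cite{GLP} expanded the second order equations about the bounce and found non-Gaussianities growing as $1/\Ups$, which casts doubt on the perturbative expansion. Nonperturbative results exist for other kinds of bounce: numerical ones with a ghost field~\cite{Xue}, and a classification of junction maps at singular bounces~\cite{LLV}. To our knowledge, no transfer law beyond second order is known for the curvature bounce.

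We derive that law here. Let $\eps\propto\Ups^{1/2}$ be the conformal duration of the dip in $\rho+p$. Let $\sigma(x)=2\delta\rho_{\rm c}/(\rho+p)$, where $\delta\rho_{\rm c}$ is the comoving density perturbation extrapolated linearly to the bounce. If $\sigma>-1$ everywhere, we prove that the exact solution crosses the bounce, and that the field emerges with the local time delay $\eps\De(\sigma(x))$, where
\begin{equation}
\De(\sigma)=2\left[\mathbf{K}(-\sigma)-\mathbf{E}(-\sigma)\right].
\label{Dintro}
\end{equation}
Here $\mathbf{K}(m)$ and $\mathbf{E}(m)$ are the complete elliptic integrals of parameter $m$. This delay determines the whole outgoing perturbation at leading order in $\eps$ and to all orders in $\sigma$. If $\sigma<-1$ somewhere, the solution does not stay close to the background. The linear term of Eq.~(\ref{Dintro}) confirms the scaling $k^{-1}\Ups^{-1/2}$ of Eq.~(\ref{TMP}), but it gives twice the amplitude, and a different combination of modes is amplified.

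Section~\ref{sec:basic} collects the equations. Section~\ref{sec:model} defines the backgrounds and analyses their scalar potential. Section~\ref{sec:transfer} computes the transfer, first for linear modes and then, independently, for the full equations. Section~\ref{sec:disc} discusses the consequences and the relation with nonlinear results for inflation.

\section{Basic equations}
\label{sec:basic}

We use units with $8\pi G=2$, so that
\begin{equation}
R_{\mu\nu}=2\left(\partial_\mu\varphi\,\partial_\nu\varphi+Vg_{\mu\nu}\right),\qquad \Box_g\varphi=V_\varphi .
\label{einstein}
\end{equation}
The background is $\bar g=a^2(\eta)(-\dd\eta^2+\gamma)$, with $\gamma$ the metric of the unit three-sphere, together with a field $\bp(\eta)$. A prime denotes $\partial_\eta$, and $\Hu=a'/a$. The background equations are
\begin{equation}
\bp'^2=a^2(\rho+p)=N\equiv\Hu^2-\Hu'+1,\qquad 2a^2V(\bp)=\Hu'+2\Hu^2+2 .
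\label{back}
\end{equation}
They imply $\bp''+2\Hu\bp'+a^2V_\varphi(\bp)=0$. Any scale factor with $N>0$ thus defines a smooth potential $V$.

Linear scalar perturbations are described by the Bardeen potential $\Phi$ and the gauge invariant field fluctuation $\delta\varphi^{\rm(gi)}$. They obey~\cite{MFB}
\begin{equation}
\Phi'+\Hu\Phi=\bp'\delta\varphi^{\rm(gi)},\qquad(\Delta+3)\Phi=a^2\delta\rho_{\rm c}.
\end{equation}
In any gauge, with field perturbation $\chi$ and relative lapse perturbation $\phi$,
\begin{equation}
a^2\delta\rho_{\rm c}=\bp'\chi'-\bp'^2\phi+a^2V_\varphi\chi+3\Hu\bp'\chi .
\label{drho}
\end{equation}
Consider a harmonic with $\Delta=-k^2$, where $k^2=n(n+2)$ and $n\ge2$, and put $\lambda=k^2-3$. The variables $X=a\Phi$ and $Y=a\,\delta\varphi^{\rm(gi)}/\bp'$ satisfy
\begin{equation}
X'=NY,\qquad Y'=\left(1-\frac{\lambda}{N}\right)X .
\label{XY}
\end{equation}
The variable used in Ref.~\cite{MP} is $u=X/\sqrt N$, for which
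\begin{equation}
u''+(k^2-V_u)u=0,\qquad V_u=3+N+N^{1/2}\bigl(N^{-1/2}\bigr)'' .
\label{ueq}
\end{equation}

For the nonlinear problem we write $g=\bar g+h$, $\varphi=\bp+\chi$ and $w=(h,\chi)$. We impose the wave gauge $g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\bar\Gamma^\mu_{\alpha\beta})=0$. Subtracting the background from Eqs.~(\ref{einstein}) gives
\begin{align}
g^{\alpha\beta}\bar\nabla_\alpha\bar\nabla_\beta h_{\mu\nu}&=Q_{\mu\nu}-4F_0\,g_{\mu\nu},\label{heq}\\
g^{\alpha\beta}\bar\nabla_\alpha\bar\nabla_\beta\chi&=F_1-(g^{\alpha\beta}-\bar g^{\alpha\beta})\bar\nabla_\alpha\bar\nabla_\beta\bp ,\label{chieq}
\end{align}
where
\begin{equation}
F_0=V(\bp+\chi)-V(\bp),\qquad F_1=V_\varphi(\bp+\chi)-V_\varphi(\bp).
\end{equation}
The term $Q$ is a smooth function of $(h,\bar\nabla h,\bar\nabla\chi)$ that vanishes at the origin. Its coefficients involve only $\bar g$, its curvature, $\bp'$ and $V(\bp)$.

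We take components in a global frame on $S^3$, fix an integer $s\ge3$, and set
\begin{equation}
\En=\|w\|_{H^{s+1}}+\|w'\|_{H^s},\qquad
\En_h=\|h\|_{H^{s+1}}+\|h'\|_{H^s},\qquad
\Pn=\|\chi\|_{H^s}.
\end{equation}
Fix $\delta_1>0$ so small that, when $\En\le\delta_1$, the slices are uniformly spacelike and $\varphi$ lies in the domain of $V$. We use three standard facts~\cite{CB,Taylor}.
\begin{enumerate}
\item A solution of Eqs.~(\ref{heq}) and (\ref{chieq}) whose data satisfy the constraints and the gauge condition solves Eqs.~(\ref{einstein}).
\item The solution exists locally, is unique, and continues as long as $\En\le\delta_1$.
\item While $\En\le\delta_1$, the $H^{s+1}\times H^s$ norm of each component is bounded by a constant times its initial value plus the time integrals of $\En$ and of the $H^s$ norm of its right-hand side. The constant depends only on $s$, $\delta_1$, the time interval and bounds on the derivatives of $\ln a$.
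\end{enumerate}

\section{Modeling the bounce}
\label{sec:model}

\subsection{General bouncing scale factor}

Consider a family of scale factors on a compact interval $J$ that contains $[-\tau,\tau]$ in its interior. We assume that $N$ has its minimum $\Ups>0$ at $\eta=0$, and that, as $\Ups\to0$, the scale factor converges in $C^\infty(J)$ to a positive function $a_*$ with
\begin{equation}
N_*(\eta)>0\quad(\eta\ne0),\qquad N_*''(0)>0 .
\end{equation}
The unit of length is chosen so that $a(0)=1$. By Taylor's formula, $N=\Ups+\eta^2G(\eta)$, where $G$ converges in $C^\infty$ to a positive function. We define
\begin{equation}
c=G(0),\qquad\nu=\sqrt c,\qquad\eps=\sqrt{\Ups/c},\qquad r=\sqrt{\eta^2+\eps^2}.
\end{equation}
In limiting formulas, $a$, $N$, $c$ and $\nu$ stand for their limits. Constants $C$ do not depend on $\Ups$, and $\asymp$ denotes equality up to such constants.

The model of Ref.~\cite{MP} is
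\begin{equation}
a=1+\frac12\Bigl(\frac{\eta}{\eta_0}\Bigr)^2+\frac5{24}(1+\xi)\Bigl(\frac{\eta}{\eta_0}\Bigr)^4,\qquad
\Ups=1-\frac1{\eta_0^2},\qquad c=-\frac{5\xi}{2\eta_0^4}.
\end{equation}
It belongs to our class when $\xi<0$, $\eta_0\to1^+$ and $J$ is short enough. Asymmetric bounces are also included, with the origin of time placed at the minimum of $N$.

\subsection{The potential $V(\varphi)$}

Choose $\bp(0)=0$ and $\bp'>0$. Write $f=O_\infty(r^m)$ if $|\partial_\eta^jf|\le C_jr^{m-j}$ for every $j\ge0$. Since $N\asymp r^2$ and $N=cr^2+O_\infty(r^3)$, we have
\begin{equation}
\bp'=\nu r+O_\infty(r^2),\qquad|\bp|\asymp|\eta|r,\qquad\eps^2+|\bp|\asymp r^2 .
\label{phibar}
\end{equation}
Along the background, $\partial_\varphi=\partial_\eta/\bp'$. The Klein--Gordon equation therefore gives
\begin{equation}
V_\varphi(\bp)=-\frac{\nu\eta}{r}+O_\infty(r),\qquad
V_{\varphi\varphi}(\bp)=-\frac{\eps^2}{r^4}+O_\infty(r^{-1}).
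\label{Vprime}
\end{equation}
In particular $V_\varphi$ and $\bp''$ are uniformly bounded, while
\begin{equation}
|\partial_\varphi^{\,j+2}V(\bp)|\le C_j\,\mu\,r^{-2j},\qquad\mu\equiv\frac{\eps^2}{r^4}+\frac1r .
\label{Vbounds}
\end{equation}
The weight $\mu$ is large near $\eta=0$, but with $\ell(r)=1+|\ln r|$ it satisfies
\begin{equation}
\int_{-\tau}^{\tau}\mu r\,\dd\eta\le C,\qquad
\int_{-\tau}^{\eta}\mu\,\dd\eta'\le C\left[\frac{\eps^2}{r^3}+\ell(r)\right]\quad(\eta\le0).
\label{muint}
\end{equation}
The first of these bounds is what makes uniform estimates possible.

\subsection{Motion over the hilltop}
\label{sec:hill}

Put $\eta=\eps y$ and $\varphi=\nu\eps^2Z$. By Eqs.~(\ref{phibar}) and (\ref{Vprime}), locally uniformly,
\begin{equation}
\frac{\bp(\eps y)}{\nu\eps^2}\to\bar Z(y)\equiv\int_0^y\sqrt{1+v^2}\,\dd v,\qquad
\frac{V_\varphi(\nu\eps^2Z)}{\nu}\to U_Z(Z),
\label{innerlim}
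\end{equation}
where $U$ is defined by $U(\bar Z(y))=-y^2/2$. The hill $U$ has no free parameter. Its slope tends to $1$ as $Z\to-\infty$.

We shall need the solution $\Xi(y;\sigma)$ of
\begin{equation}
\Xi_{yy}+U_Z(\bar Z+\Xi)-U_Z(\bar Z)=0,\qquad
\Xi\to\frac\sigma2,\quad y\,\Xi_y\to0\quad(y\to-\infty).
\label{inner}
\end{equation}
The function $Z=\bar Z+\Xi$ conserves $Z_y^2+2U(Z)$. This quantity equals $1$ for $\bar Z$, and its value at $y\to-\infty$ shows that it equals $1+\sigma$ for $Z$. Writing $Z=\bar Z(\vartheta(y))$, we obtain
\begin{equation}
(1+\vartheta^2)\,\vartheta_y^2=1+\vartheta^2+\sigma .
\label{energy}
\end{equation}
The conditions at $-\infty$ require $\vartheta_y>0$ and $\vartheta-y\to0$ there. Hence, for large negative $y$,
\begin{equation}
y-\vartheta=\int_{-\infty}^{\vartheta}\left[\sqrt{\frac{1+v^2}{1+v^2+\sigma}}-1\right]\dd v .
\label{flight}
\end{equation}
Conversely, this formula gives $\vartheta=y+\sigma/(2|y|)+O(|y|^{-3})$ and so defines a solution of Eq.~(\ref{inner}). Thus $\Xi$ exists and is unique. It depends continuously on $\sigma$, and it is bounded on any half-line $y\le L$, uniformly for bounded $\sigma$.

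If $\sigma<-1$, Eq.~(\ref{energy}) has a turning point at $\vartheta=-\sqrt{-1-\sigma}$. The field is reflected before it reaches the top, and $Z\to-\infty$ with $Z_y<0$.

If $\sigma>-1$, Eq.~(\ref{flight}) holds for all $y$, and $y-\vartheta$ tends at $+\infty$ to
\begin{equation}
\De(\sigma)=\int_{-\infty}^{\infty}\left[\sqrt{\frac{1+v^2}{1+v^2+\sigma}}-1\right]\dd v .
\label{Ddef}
\end{equation}
Since $\Xi_y=\sqrt{1+\vartheta^2+\sigma}-\sqrt{1+y^2}$, we have, uniformly for $\sigma$ in compact subsets of $(-1,\infty)$,
\begin{equation}
|\Xi|\le C\sqrt{1+y^2},\qquad\Xi_y\to-\De(\sigma)\quad(y\to+\infty).
\label{innerout}
\end{equation}
For $|\sigma|<1$, expand the integrand of Eq.~(\ref{Ddef}) and use $\int(1+v^2)^{-j}\dd v=\pi(\frac12)_{j-1}/(j-1)!$, where $(\cdot)_j$ is the rising factorial. This gives
\begin{equation}
\De(\sigma)=\pi\sum_{j\ge1}\frac{(\frac12)_j(\frac12)_{j-1}}{j!\,(j-1)!}(-\sigma)^j
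=-\frac\pi2\left(\sigma-\frac38\sigma^2+\frac{15}{64}\sigma^3-\cdots\right).
\label{series}
\end{equation}
This is the series of $2[\mathbf K(m)-\mathbf E(m)]$ at $m=-\sigma$. By analyticity, Eq.~(\ref{Dintro}) holds for all $\sigma>-1$.

\section{Calculation of the transfer map}
\label{sec:transfer}

\subsection{Method I: linear mode equations}

In the limit $\Ups=0$, the system (\ref{XY}) has on each side of $\eta=0$ a regular solution $(X_n^\reg,Y_n^\reg)$, with $X_n^\reg\sim c\eta^3/3$ and $Y_n^\reg\to1$. It is obtained by iterating the integral form of the system from $\eta=0$. Every solution has $X$ bounded and $Y=O(1/|\eta|)$, as the proof below shows. Its constant Wronskian with the regular solution is therefore
\begin{equation}
XY_n^\reg-X_n^\reg Y=X(0^\pm).
\label{wronsk}
\end{equation}
In particular, a solution with $X(0^+)=0$ is a multiple of the regular one.

\medskip\noindent\textbf{Proposition.} {\it (i) Fix $n\ge2$, and let the data of $(X,Y)$ at $\eta=-\tau$ converge to those of a solution $(X_-,Y_-)$ of the limiting system. Then, for $\eta>0$,
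\begin{equation}
\eps\,(X,Y)\to-\frac{\pi\lambda}{c}\,X_-(0^-)\,(X_n^\reg,Y_n^\reg).
\label{linlaw}
\end{equation}
(ii) Define $A$ and $B$ by $u=A\ee^{-ik\eta}+B\ee^{ik\eta}$ and $u'=-ik(A\ee^{-ik\eta}-B\ee^{ik\eta})$. Let $T_u$ map $(A,B)$ at $-\tau$ to $(A,B)$ at $\tau$. If $k\to\infty$ and $k\eps\to0$, then}
\begin{equation}
T_u=\frac{i\pi}{2k\eps}\left[\begin{pmatrix}1&-1\\1&-1\end{pmatrix}+o(1)\right].
\label{Tu}
\end{equation}

\noindent\emph{Proof.} For $\eta\le0$, let $m(\eta)=1+\max_{[-\tau,\eta]}|X|$. Equations~(\ref{XY}) give $|Y|\le Cm/r$ and $|X'|\le Crm$, so $m$ is bounded. Hence $|X-X(0)|\le Cr^2$ for $\eta\le0$, and $X(0)\to X_-(0^-)$.

For $\eta\ge0$, let $\tilde m(\eta)=\max_{[0,\eta]}\eps|Y|$. Then $|X-X(0)|\le C\eta r^2\tilde m/\eps$. Inserting this in the equation for $Y$ gives $\tilde m\le C+C\int_0^\eta\eta'\tilde m\,\dd\eta'$, so $\tilde m$ is bounded. It follows that
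\begin{equation}
\eps X=O(\eps+\eta r^2),\qquad
\eps Y=-\lambda X(0)\,\eps\int_{-\tau}^\eta\frac{\dd\eta'}{N}+O(\eps+\eta^2).
\end{equation}
By dominated convergence in the variable $y$, $\eps\int_{-\tau}^\eta\dd\eta'/N\to\pi/c$ for $\eta>0$. Every limit of $\eps(X,Y)$ therefore solves the limiting system, with $X(0^+)=0$ and $Y(0^+)=-\pi\lambda X_-(0^-)/c$. This proves (i).

For (ii), fix $L$. Since $|V_u|\le C/r^2$, the amplitudes change by a matrix $1+O(1/L)$ on each of the two intervals $L/k\le|\eta|\le\tau$. On the remaining interval, use $z=k\eta$, $\tilde N=k^2N/c$ and $\tilde Y=cY/k^3$. The system becomes
\begin{equation}
X_z=\tilde N\tilde Y,\qquad\tilde Y_z=\left(\frac c{k^4}-\frac{\lambda}{k^2\tilde N}\right)X,\qquad
\tilde N=(k\eps)^2+z^2\,\frac{G(z/k)}{c}.
\end{equation}
The proof of (i) applies unchanged, with $\eps$ replaced by $k\eps$ and with $c$ and $\lambda$ replaced by $1$. The limiting regular solution is $X^\reg=\sin z-z\cos z$, $\tilde Y^\reg=\sin z/z$.

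Normalize $u$ as $X/\sqrt{\tilde N}$. Then $u^\reg=-\mathrm{sgn}(z)\cos z+O(1/|z|)$. By Eq.~(\ref{wronsk}), $X(0^-)=uu^\reg_z-u^\reg u_z=i(A-B)$ up to $O(1/L)$. The outgoing solution is thus $k\eps\,u=i\pi(A-B)\cos z$, with the same error. Letting $L\to\infty$ gives (ii).\hfill$\Box$

\medskip
For the quartic model, the prefactor in Eq.~(\ref{Tu}) is $(i/k)\sqrt{-5\pi^2\xi/(8\Ups)}$, twice as large in modulus as that of Eq.~(\ref{TMP}). Moreover the amplified combination is $A-B$, not $A+B$.

The reason is that $\eps^2V_u\to(2y^2-1)/(1+y^2)^2$. The product of the width and the area of this potential is of order one, so $u$ is not constant across it. Its tail $2/\eta^2$ also shifts the phase by $\pi/2$ on each side. A Dirac distribution misses both effects.

Finally, $N$ stays of order one at fixed $\eta\ne0$. The factor $\Ups^{-1/2}$ therefore survives in $\Phi=\sqrt N\,u/a$, rather than cancelling as suggested in Ref.~\cite{MP}.

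\subsection{Method II: full Einstein equations}

At $\eta=-\tau$ we take any family of smooth solutions of the constraints and the gauge condition for which $(w,w')/\Ups$ converges in $H^{s+1}\times H^s$. The gauge condition is no restriction, since it only fixes the initial time derivatives of the lapse and shift. Scalar, vector and tensor perturbations are all allowed.

By the \emph{limiting system} we now mean the linearization of Eqs.~(\ref{heq}) and (\ref{chieq}), with coefficients taken at $\Ups=0$. These coefficients are smooth for $\eta\ne0$. They are bounded, except for $V_{\varphi\varphi}=O(1/|\eta|)$.

Let $w_-$ be its solution on $[-\tau,0)$ with the limiting data. The argument of Step~1 below, applied to this linear system with $\mu=1/|\eta|$, gives $\En\le C\ell(|\eta|)$. Hence $\chi_-$ has a limit in $H^s$ at $\eta=0^-$. By Eqs.~(\ref{drho}) and (\ref{Vprime}),
\begin{equation}
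\sigma(x)\equiv2\nu\chi_-(0^-,x)=2\,\delta\rho_{\rm c}[w_-](0^-,x)
\label{sigma}
\end{equation}
is gauge invariant. Its harmonics with $n\ge2$ are $\sigma_n=-2\lambda\Phi_{-,n}(0^-)$. The physical perturbation is $\Ups w_-$ and $(\rho+p)(0)=\Ups$, so $\sigma$ is the contrast described in the Introduction.

\medskip\noindent\textbf{Theorem.} {\it (a) Suppose $\min\sigma>-1$. For small $\Ups$ the solution of Eqs.~(\ref{einstein}) exists on $[-\tau,\tau]\times S^3$, with $\En\le C\eps$. In $H^s\times H^{s-1}$, locally uniformly in time,
\begin{equation}
w/\Ups\to w_-\quad(\eta<0),\qquad w/\eps\to w_+\quad(\eta>0).
\end{equation}
Here $w_+$ is the unique solution of the limiting system such that, in $H^1\times L^2$,
\begin{equation}
(h_+,h_+')\to(0,0),\qquad(\chi_+,\chi_+')\to\bigl(0,-\nu\De(\sigma)\bigr)\qquad(\eta\to0^+).
\label{outdata}
\end{equation}
It is purely scalar, and its Bardeen potential is
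\begin{equation}
a\Phi_+(\eta,x)=-\sum_{n\ge2}X_n^\reg(\eta)\,\bigl[\De(\sigma)\bigr]_n(x),
\label{nllaw}
\end{equation}
where $[\,\cdot\,]_n$ is the projection on the harmonics of degree $n$.

(b) Suppose $\min\sigma<-1$. There is a $\delta_0>0$, depending only on $s$ and the family of backgrounds, such that for all small $\Ups$ the norm $\En$ reaches $\delta_0$ at some time $\eta\le\tau$.}

\medskip\noindent\emph{Proof.} We first bound the solution under a provisional assumption on $\chi$. We then show that near the bounce each point of space follows the motion of Sec.~\ref{sec:hill}, and that this motion justifies the assumption.

\medskip\noindent\emph{Step 1: uniform bounds.} Solve Eq.~(\ref{chieq}) for $\chi''$. Since $g^{00}=-a^{-2}[1+O(h)]$, and $F_1$ and $\bp''$ are bounded, Sobolev embedding gives
\begin{equation}
|\chi''+a^2F_1|\le C\En\qquad\text{whenever }\En\le\delta_1 .
\label{pointwise}
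\end{equation}
This constant does not depend on the data.

Now fix $M\ge1$. Let $\eta_\eps\le\tau$ be the last time up to which the solution exists and satisfies
\begin{equation}
\En\le\delta_1,\qquad|\chi|\le\tfrac12|\bp|+M\nu\eps^2 .
\label{boot}
\end{equation}
Both inequalities are strict at $-\tau$ for small $\eps$. We work on $[-\tau,\eta_\eps]$ and write $C_M$ for constants that may also depend on $M$ and on the bound on the data.

By Eqs.~(\ref{phibar}) and (\ref{boot}), $|\chi|\le C_Mr^2$. Also $\eps^2+|\bp+t\chi|\asymp r^2$ for $0\le t\le1$, with constants depending on $M$. Hence Eq.~(\ref{Vbounds}) holds at $\bp+t\chi$ as well.

A spatial derivative of $F_1$, of order between $1$ and $s$, is a sum of terms $\partial_\varphi^{\,j+1}V(\bp+\chi)\,\nabla^{m_1}\chi\cdots\nabla^{m_j}\chi$ with $j\ge1$ and $\sum m_i\le s$. By the Gagliardo--Nirenberg inequality~\cite{Taylor}, the product of derivatives has $L^2$ norm at most $C\|\chi\|_\infty^{j-1}\Pn$. The powers of $r$ then cancel. We treat $F_0$ in the same way, using $\mu r^2\le C$, and the undifferentiated terms by the mean value theorem. The result is
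\begin{equation}
\|F_1\|_{H^s}\le C_M\mu\Pn,\qquad\|F_0\|_{H^s}\le C_M\Pn .
\label{moser}
\end{equation}
All other source terms are $O(\En)$ in $H^s$. The energy inequality and Gr\"onwall's lemma give
\begin{equation}
\En(\eta)\le C_M\Bigl(\eps^2+\int_{-\tau}^\eta\mu\Pn\,\dd\eta'\Bigr),\qquad
\En_h(\eta)+\Pn(\eta)\le C_M\Bigl(\eps^2+\int_{-\tau}^\eta\En\,\dd\eta'\Bigr).
\label{system}
\end{equation}
Combining the two,
\begin{equation}
\Pn(\eta)\le C_M\Bigl(\eps^2+\int_{-\tau}^\eta(\eta-\eta')\,\mu\Pn\,\dd\eta'\Bigr).
\label{volterra}
\end{equation}

For $\eta\le0$ we have $\eta-\eta'\le r(\eta')$. Gr\"onwall's lemma and Eq.~(\ref{muint}) then give
\begin{equation}
\Pn\le C_M\eps^2,\qquad\En\le C_M\eps^2\left[\frac{\eps^2}{r^3}+\ell(r)\right]\qquad(\eta\le0).
\label{before}
\end{equation}
For $\eta\ge0$, the part $\eta'<0$ of the integral in Eq.~(\ref{volterra}) is at most $C_M(\eps^2+\eps\eta)$. Thus $\Pn/r\le C_M\eps+C_M\int_0^\eta\mu r\,(\Pn/r)\,\dd\eta'$. Applying Gr\"onwall's lemma again, and then Eq.~(\ref{system}), we find
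\begin{equation}
\Pn+\En_h\le C_M\eps r,\qquad\En\le C_M\eps\qquad(\eta\ge0).
\label{after}
\end{equation}

For small $\eps$ these bounds give $\En<\delta_1$. They also give $|\chi|\le C_M\eps r<\frac12|\bp|$ whenever $|\eta|\ge L_M\eps$, for some constant $L_M$. So either $\eta_\eps=\tau$, or $|\eta_\eps|\le L_M\eps$ and the second inequality in Eq.~(\ref{boot}) is saturated at some point of that slice.

\medskip\noindent\emph{Step 2: approach to the bounce.} Fix $\eta_1<0$. On $[-\tau,\eta_1]$, $w/\Ups$ is bounded in $H^{s+1}\times H^s$ and the coefficients converge. The nonlinear terms, divided by $\Ups$, are $O(\Ups)$ in $H^{s-1}$. The linear energy estimate gives $w/\Ups\to w_-$ in $H^s\times H^{s-1}$.

Set $\Xi_\eps(y,x)=\chi(\eps y,x)/(\nu\eps^2)=\nu\chi/\Ups$, and fix $y<-L_M$. Integrating Eq.~(\ref{before}) from $\eta_1$ to $\eps y$ gives
\begin{equation}
\bigl|\Xi_\eps(y,x)-\nu\chi(\eta_1,x)/\Ups\bigr|\le C_M\left[y^{-2}+|\eta_1|\,\ell(|\eta_1|)\right].
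\end{equation}
Let $\eps\to0$ and then $\eta_1\to0$. Using Eq.~(\ref{before}) also for the derivative, we obtain
\begin{equation}
\limsup_{\eps\to0}\,\sup_x\Bigl|\Xi_\eps-\frac\sigma2\Bigr|\le\frac{C_M}{y^2},\qquad
\limsup_{\eps\to0}\,\sup_x|\partial_y\Xi_\eps|\le\frac{C_M}{|y|^3}.
\label{match}
\end{equation}

\medskip\noindent\emph{Step 3: the hilltop.} On bounded intervals of $y\le\eta_\eps/\eps$, the function $\Xi_\eps$ and its first two $y$ derivatives are bounded. Equations~(\ref{innerlim}) and (\ref{pointwise}) show that there, uniformly in $x$,
\begin{equation}
\partial_y^2\Xi_\eps+U_Z(\bar Z+\Xi_\eps)-U_Z(\bar Z)\to0 .
\end{equation}
Take any sequences $\eps_j\to0$ and $x_j\to x$. By the Arzel\`a--Ascoli theorem, a subsequence of $\Xi_{\eps_j}(\cdot,x_j)$ converges with its first derivative. By Eq.~(\ref{match}), the limit solves problem~(\ref{inner}) with $\sigma=\sigma(x)$. That solution is unique, so
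\begin{equation}
\Xi_\eps(y,x)-\Xi(y;\sigma(x))\to0
\label{innerconv}
\end{equation}
together with its $y$ derivative, uniformly in $x$ and in bounded $y\le\eta_\eps/\eps$.

We now choose $M$. In case (a), take
\begin{equation}
M=1+\sup_{y,x}\max\left\{0,\ |\Xi(y;\sigma(x))|-\tfrac12|\bar Z(y)|\right\}.
\end{equation}
This is finite by Eq.~(\ref{innerout}). It depends only on $\sigma$, not on the constants $C_M$ or $L_M$, so the argument is not circular. By Eq.~(\ref{innerconv}), the second inequality in Eq.~(\ref{boot}) cannot be saturated for $|\eta|\le L_M\eps$ when $\eps$ is small. Hence $\eta_\eps=\tau$.

For arbitrary $\sigma$ and any fixed $L$, the choice $M=1+\sup_{y\le L,\,x}|\Xi|$ shows in the same way that $\eta_\eps>L\eps$. So Eq.~(\ref{innerconv}) holds up to $y=L$ in case (b) too.

\medskip\noindent\emph{Step 4: the outgoing solution.} Assume case (a). For $\eta\ge0$, Eqs.~(\ref{pointwise}), (\ref{moser}) and (\ref{after}) give $|\chi''|\le C\eps(\eps^2/r^3+1)$. Therefore
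\begin{equation}
|\chi'(\eta)-\chi'(L\eps)|\le C\eps\,(L^{-2}+\eta)\qquad(\eta\ge L\eps).
\end{equation}
We have $\chi'(L\eps)=\nu\eps\,\partial_y\Xi_\eps(L)$. Let $\eps\to0$ and then $L\to\infty$. Equations~(\ref{innerconv}) and (\ref{innerout}) give
\begin{equation}
\limsup_{\eps\to0}\,\sup_x\bigl|\chi'(\eta,x)/\eps+\nu\De(\sigma(x))\bigr|\le C\eta .
\label{kick}
\end{equation}

On compact subsets of $(0,\tau]$, $w/\eps$ is bounded in $H^{s+1}\times H^s$ and $w''/\eps$ is bounded in $H^{s-1}$. Subsequences therefore converge in $H^s\times H^{s-1}$. Each limit solves the limiting system and the linearized gauge condition, hence the linearized Einstein equations. By Eqs.~(\ref{after}) and (\ref{kick}), it satisfies Eq.~(\ref{outdata}).

To prove uniqueness, let $e(\eta)$ be the supremum over $(0,\eta]$ of the $H^1\times L^2$ norm of the difference of two such solutions. Then $e(0^+)=0$, and the field component of the difference has $L^2$ norm at most $\eta e$. This factor $\eta$ compensates $V_{\varphi\varphi}=O(1/\eta)$. The energy estimate gives $e\le C\int_0^\eta e\,\dd\eta'$, so $e=0$, and the whole family converges.

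The limiting system preserves the decomposition into scalar, vector and tensor parts. The last two have zero data and vanish. For $n\ge2$, both $\Phi$ and $(\delta\varphi^{\rm(gi)}-\chi)/\bp'$ are linear combinations of harmonics of $h$ and $h'$ with bounded coefficients. Equation~(\ref{outdata}) thus gives $X\to0$ and $Y\to\lim\chi_+/\bp'=-[\De(\sigma)]_n$. This is Eq.~(\ref{nllaw}), and (a) is proved.

\medskip\noindent\emph{Step 5: reflection.} By Eq.~(\ref{Vprime}), there is a fixed $\eta_2>0$ such that $V_\varphi\ge\nu/2$ for $\bp(-\eta_2)\le\varphi\le\bp(-\eps)$. Take a point $x$ with $\sigma(x)<-1$. Choose $L$ so that the reflected solution has $Z(L)<\bar Z(-1)$ and $Z_y(L)<0$. By Step~3, for small $\eps$,
\begin{equation}
\varphi(L\eps,x)<\bp(-\eps),\qquad\varphi'(L\eps,x)<0 .
\end{equation}

Suppose that $\En$ never reaches a value $\delta_0\le\delta_1$. The solution then exists up to $\tau$. For $\eta\ge0$, Eq.~(\ref{pointwise}) and the background equation give
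\begin{equation}
\varphi''+a^2V_\varphi(\varphi)=O(\delta_0+r),\qquad\varphi\ge-C\delta_0 .
\end{equation}
Fix a small $\eta_3>0$ and then a small $\delta_0$, both depending only on $s$ and the backgrounds. Then $\varphi''<0$ on $[L\eps,\eta_3]$ as long as $\varphi<\bp(-\eps)$. So $\varphi(\cdot,x)$ keeps decreasing up to $\eta_3$, and
\begin{equation}
|\chi'(\eta_3,x)|\ge\bp'(\eta_3)\ge\eta_3/C .
\end{equation}
If $\delta_0$ is small enough, this contradicts $\En<\delta_0$. This proves (b).\hfill$\Box$

\subsection{Explicit initial data}

Both cases of the Theorem occur. At $\eta=-\tau$, take the spatial metric $a^2(1-2\Ups f)\gamma$, where $f$ is a finite sum of harmonics with $n\ge2$. Take the second fundamental form to be the background Hubble rate $H$ times this metric, and take $\varphi=\bp$. The momentum constraint holds identically.

The Hamiltonian constraint is ${}^{(3)}R+6H^2=2\Pi^2+4V$. For small $\Ups$ it can be solved pointwise for the normal derivative $\Pi$ of the field, because $\Pi>0$ on the background. These exact data have $X_-=af$ and $Y_-=0$ at $-\tau$. Equation~(\ref{wronsk}) gives
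\begin{equation}
\sigma_n=-2\lambda\,a(-\tau)\,Y_n^\reg(-\tau)\,f_n .
\end{equation}
Since $Y_n^\reg(0)=1$, any finite sum of harmonics with $n\ge2$ arises as $\sigma$ if $\tau$ is small enough.

\section{Discussion}
\label{sec:disc}

\subsection{Linear versus nonlinear transfer}

The two methods agree where they overlap. Let $\Phi_{\rm in}=\Ups\Phi_-(0^-)$ be the incoming Bardeen potential. Insert $\De\simeq-\pi\sigma/2$ and $\sigma_n=-2\lambda\Phi_{{\rm in},n}/\Ups$ in Eq.~(\ref{nllaw}). The outgoing potential $\eps\,a\Phi_+$ becomes $-\pi\lambda\Phi_{{\rm in},n}X_n^\reg/(c\eps)$, which is Eq.~(\ref{linlaw}).

The Theorem also shows when the linear matrix can be trusted. The nonlinear delay is the linear one multiplied by $1-3\sigma/8+\cdots$. The relevant condition is thus
\begin{equation}
|(\Delta+3)\Phi_{\rm in}|\ll\Ups ,
\end{equation}
which is much stronger than $|\Phi|\ll1$. The quadratic term has relative size $k^2\Phi/\Ups$. A similar scaling was found at second order in Ref.~\cite{GLP}, although there $V_{\varphi\varphi}/V$ was taken to be small.

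Equation~(\ref{series}) supplies every higher order, and its radius of convergence is exactly one. If $\sigma>1$ somewhere, the series diverges, while the solution still crosses the bounce and obeys Eq.~(\ref{nllaw}) provided $\min\sigma>-1$. The response to overdense and underdense regions is very different:
\begin{equation}
\De\sim-2\sqrt\sigma\quad(\sigma\to\infty),\qquad
\De=\ln\frac{16}{1+\sigma}-2+o(1)\quad(\sigma\to-1).
\end{equation}
The threshold of the Theorem is $\delta\rho_{\rm c}=-(\rho+p)/2$. At that value the density deficit equals the kinetic energy with which the background passes the top of the potential.

\subsection{Density perturbations versus gravitational waves}

The incoming data may contain gravitational waves as large as the scalar perturbation. They do not enter $\sigma$, and $w_+$ has no tensor part. In case (a), therefore, the bounce neither amplifies gravitational waves to order $\eps$ nor generates them at that order, even when the scalar transfer is fully nonlinear. This extends the linear statement of Ref.~\cite{MP}.

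\subsection{Comparison with other transitions}

Computing a perturbation as a local time delay is the idea behind the separate universe approach to inflation~\cite{SB}. Within that approach, an upward step in the potential gives a square root law through energy conservation~\cite{Cai,KFS}. A bump gives a logarithmic law and trapped regions~\cite{Atal}, and trapping has also been seen in lattice simulations~\cite{CFR}. The two asymptotic forms of $\De$ are the counterparts of these laws.

Those analytic treatments assume a gradient expansion on super-Hubble scales. That justification is not available at a bounce, where $H=0$ and every mode lies inside the Hubble radius. Here locality is a conclusion of Steps~1--3, and it holds because the dip is short compared with the wavelength. The map is ultralocal, like those classified in Ref.~\cite{LLV} for singular bounces, but it is derived from a smooth solution of the Einstein equations.

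\section{Conclusions}

We have obtained the transfer of perturbations through a closed scalar field bounce near saturation of the null energy condition, to all orders in the density contrast. The result, Eq.~(\ref{nllaw}), holds for exact solutions without symmetry. The function $\De$ is the same for every background in which $\rho+p$ has a nondegenerate small minimum. The crossing succeeds when $\min\sigma>-1$, and the solution leaves a fixed neighborhood of the background when $\min\sigma<-1$. At linear order, Eq.~(\ref{Tu}) replaces Eq.~(\ref{TMP}).

The analysis is classical and covers a finite time interval. The Theorem is a limit $\Ups\to0$ at fixed spatial profile, and we give no rate of convergence. As in Ref.~\cite{MP}, the potential varies along the family, with $V_{\varphi\varphi}(0)\simeq-1/\eps^2$. The borderline case $\min\sigma=-1$ and the later fate of the reflected regions remain open.

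\end{document}
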